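\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\newcommand{\lol}{\multimap}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\oc}[1]{{!}_{#1}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Conf}{\mathbf{Conf}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\tm}[1]{\mathsf{#1}}

\begin{document}

\begin{frontmatter}
\title{Undecidability of bounded linear logic and limits of effective criteria for polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded linear logic ($BLL$) is the oldest subsystem of linear logic characterizing polynomial time. Its derivations can be checked, but it has been suspected that they cannot be inferred. We prove that it is undecidable whether a given second-order proof-net, with all its formulae and boxes in place, belongs to $BLL$. Relaxing the system does not help: a set of proof-nets which contains the programs of $BLL$ and is sound for polynomial time, or merely for elementary time, is neither decidable nor co-recursively enumerable. Typability of programs is $\Sigma^0_1$-complete for $BLL$ and $\Sigma^0_2$-complete for its extension $QBAL$.

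The proofs rest on an expressivity result. Inequalities, bounded existential quantifiers and induction on arbitrary formulae are definable in $BLL$, and one fixed proof-net, suitably labelled, proves every inequality which is true on a finite simplex.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\paragraph{Motivations for a decision procedure}
A subsystem of linear logic certifies the complexity of a program automatically only if membership in it can be decided. No decidable system accepts exactly the polynomial time programs. Much work has therefore gone into decidable systems which accept more and more of them: $LLL$~\cite{lll}, $SLL$~\cite{sll}, $mL^4$~\cite{levels} and Perrinel's $SDNLL$~\cite{perrinel}. Progress is usually measured by embedding older systems in newer ones.

The first system of the family, the bounded linear logic of Girard, Scedrov and Scott~\cite{gss}, has stayed outside this process. Perrinel sets aside $BLL$ and its extension $QBAL$~\cite{qbal} because membership seems undecidable, and marks them with a question mark in his picture of the field~\cite[Figure~1]{perrinel}. This leaves two questions. Is $BLL$ really undecidable? And if it is, can some more generous criterion be decidable, sound, and accept everything $BLL$ accepts? We answer yes to the first and no to the second.

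\paragraph{Bounded linear logic}
In $BLL$, the formula ${!}A$ is refined into $\oc{i<p}A(i)$, which provides the copies $A(0),\dots,A(p-1)$ for a polynomial $p$. Propositional variables also take polynomials as arguments. For instance, the Church numerals which are at most $p$ have the type
\[
\N_p=\forall\alpha.\ \oc{i<p}(\alpha(i)\lol\alpha(i+1))\lol\alpha(0)\lol\alpha(p).
\]
Erasing the polynomials of a derivation leaves a proof-net of linear logic. We study the converse problem, in which the proof-net is given and only the polynomials are missing. Polynomials are compared coefficient by coefficient, so a proposed solution is easy to check.

\paragraph{Our approach}
From a counter machine $M$ we compute a proof-net $G_M$ from numerals to numerals. If $M$ halts, $G_M$ has the type $\N_x\lol\N_K$ in $BLL$ for some constant $K$. Otherwise it computes a function of non-elementary growth. We also compute a closed proof-net $H_M$ which has a labelling, with any conclusion whatsoever, if and only if $M$ halts (Theorem~\ref{main}).

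It follows that every sound criterion which accepts the programs of $BLL$ is at least as hard as the halting problem (Corollary~\ref{criteria}). This excludes decidable type systems. It also excludes criteria which apply a decidable test to the computation on each input, as paths-based criteria do. In Section~\ref{beyond} we show that the degree of a $BLL$ program has no computable bound, and that typability in $QBAL$ is $\Sigma^0_2$-complete, like polynomial time itself~\cite{hajek}. Figure~\ref{state} sums up the situation.

The main difficulty is that $G_M$ must be written down before we know whether, or when, $M$ halts. The whole run has to fit in the polynomials. These are monotone, and a box must be typed for all values of its index, even those above its bound. In Section~\ref{arith} we remove both obstacles by second-order encodings.

\begin{figure}\centering
\begin{tabular}{l|ccc}
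 & checking a derivation & typing a program & sound supersets\\\hline
$SDNLL$ & decidable & decidable & can be decidable\\
$BLL$ & decidable & \textbf{$\Sigma^0_1$-complete} & \textbf{all $\Sigma^0_1$-hard}\\
$QBAL$ & undecidable & \textbf{$\Sigma^0_2$-complete} & \textbf{all $\Sigma^0_2$-hard}
\end{tabular}
\caption{\label{state}Decision problems on proof-nets. The entries in bold are proved here.}
\end{figure}

\paragraph{Previous undecidability results}
Typability of pure $\lambda$-terms is undecidable in System F~\cite{wells} and in soft type assignment~\cite{soft}. There, the unknowns include the quantifiers. When a System F typing is given, the problem can become easy, as it does for $DLAL$~\cite{dlal}. Dal Lago and Hofmann~\cite{qbal} remark that type inference for $BLL$ and $QBAL$ would be undecidable, and observe that checking a derivation is undecidable in $QBAL$. We know of no earlier proof for the labelling of a given proof-net.

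Undecidability of type checking with polynomial indices, as in $QBAL$ or $DFuzz$~\cite{dfuzz}, comes from comparing polynomials pointwise, which $BLL$ does not do. Closer to our problem are the search for polynomial interpretations of rewrite systems~\cite{mmt} and the search for a first-order proof with a given skeleton~\cite{kp}, both undecidable. The idea of using a finite run as an invariant appears in undecidability proofs for invariant synthesis, see Monniaux~\cite{monniaux}. Our encodings adapt Leibniz equality and the usual impredicative connectives~\cite{pat}. The model of Section~\ref{real} is a simplified realizability in the style of~\cite{hs,qbal}.

\section{Bounded Linear Logic and Realizability}

\subsection{Bounded linear logic}

For distinct variables $\vec x=(x_1,\dots,x_k)$ and $m\in\mathbb N^k$, we set $\binom{\vec x}{m}=\prod_i\binom{x_i}{m_i}$. A \emph{resource polynomial} is a linear combination of such monomials with coefficients in $\mathbb N$. We write $p\sq q$ when $q-p$ is a resource polynomial. Resource polynomials are closed under sum, product, bounded sum and composition, and these operations are monotone for $\sq$~\cite{gss}. From now on, ``polynomial'' means resource polynomial.

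Formulae are defined as follows, where each atom $\alpha$ has an arity and $i$ does not occur in $p$:
\[
A::=\alpha(p_1,\dots,p_n)\mid A\otimes A\mid A\lol A\mid\forall\alpha.A\mid\oc{i<p}A .
\]
The arguments of an atom are \emph{positive} and the bound of an exponential is \emph{negative}. Polarities are reversed on the left of $\lol$ and preserved elsewhere. We write $A\sq B$ when $A$ and $B$ differ only by their polynomials, and corresponding polynomials $a$ of $A$ and $b$ of $B$ satisfy $a\sq b$ in positive positions and $b\sq a$ in negative positions. A formula is \emph{increasing in $y$} if $y$ occurs free only in positive polynomials. For example, $\N_y$ is increasing in $y$.

The rules are in Figure~\ref{rules}. As in~\cite{qbal,perrinel}, the storage rule of~\cite{gss} is split into promotion and digging. This choice does not matter here: the proof-nets we build have no digging, and all their promotions have an empty context.

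\begin{figure}
\begin{gather*}
\frac{A\sq B}{A\vdash B}\qquad
\frac{\Gamma\vdash A\quad\Delta,A\vdash C}{\Gamma,\Delta\vdash C}\qquad
\frac{\Gamma\vdash A\quad\Delta\vdash B}{\Gamma,\Delta\vdash A\otimes B}\qquad
\frac{\Gamma,A,B\vdash C}{\Gamma,A\otimes B\vdash C}\\[1.5ex]
\frac{\Gamma,A\vdash B}{\Gamma\vdash A\lol B}\qquad
\frac{\Gamma\vdash A\quad\Delta,B\vdash C}{\Gamma,\Delta,A\lol B\vdash C}\qquad
\frac{\Gamma\vdash A}{\Gamma\vdash\forall\alpha.A}\qquad
\frac{\Gamma,A[B/\alpha]\vdash C}{\Gamma,\forall\alpha.A\vdash C}\\[1.5ex]
\frac{\Gamma\vdash C}{\Gamma,\oc{i<r}A\vdash C}\qquad
\frac{\Gamma,A(0)\vdash C\quad 1\sq r}{\Gamma,\oc{i<r}A(i)\vdash C}\qquad
\frac{A_1,\dots,A_n\vdash B\quad p\sq q_1,\dots,q_n}{\oc{i<q_1}A_1,\dots,\oc{i<q_n}A_n\vdash\oc{i<p}B}\\[1.5ex]
\frac{\Gamma,\oc{i<p}A(i),\oc{i<q}A(p+i)\vdash C\quad p+q\sq r}{\Gamma,\oc{i<r}A(i)\vdash C}\\[1.5ex]
\frac{\Gamma,\oc{i<p}\oc{j<q(i)}A\big(j+\sum_{l<i}q(l)\big)\vdash C\quad\sum_{l<p}q(l)\sq r}{\Gamma,\oc{i<r}A(i)\vdash C}
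\end{gather*}
\caption{\label{rules}Rules of $BLL$. In the right $\forall$ rule, $\alpha$ is not free in $\Gamma$. In the left $\forall$ rule, each $\alpha(\vec p)$ is replaced by $B(\vec p)$, and $B(\vec y)$ must be increasing in $\vec y$.}
\end{figure}

\paragraph{Decorations}
The \emph{erasure} of a derivation is the derivation of second-order linear logic ($LL$) obtained by deleting the polynomials. We write $\N$ for the erasure of $\N_p$.

\begin{definition}
A \emph{decoration} of a proof-net $G$ is a derivation whose erasure has proof-net $G$. We say that $G$ \emph{belongs to $BLL$} if it has a decoration. A \emph{program} is a proof-net of conclusion $\N\lol\cdots\lol\N\lol\N$. It is \emph{typable} if it has a decoration of conclusion $\N_{x_1}\lol\cdots\lol\N_{x_k}\lol\N_p$, for distinct variables $x_i$ and some polynomial $p$.
\end{definition}

A decoration labels each edge of $G$ by a formula. Around each node, the labels satisfy the conditions of the corresponding rule, and the content of each box is decorated by a subderivation. We allow a decoration to take the two premises of a contraction in either order.

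\paragraph{Terms}
A derivation has a pure $\lambda$-term, which depends only on its erasure. The rules for $\lol$, axiom and cut are read as usual. The right $\otimes$ rule forms $\langle t,u\rangle=\lambda k.k\,t\,u$, and the left one turns $t$ into $w\,(\lambda uv.t)$. Contraction identifies two variables, and the other rules leave the term unchanged. Terms are considered modulo $\beta$-conversion. We set $I=\lambda u.u$ and $\underline n=\lambda fz.f^nz$.

\paragraph{The extension $QBAL$}
The system $QBAL$~\cite[Section~2]{qbal} adds general weakening and bounded quantifiers $\forall\vec x{:}\mathcal C.A$ and $\exists\vec x{:}\mathcal C.A$, where $\mathcal C$ is a finite set of constraints $p\le q$. In $\exists\vec x{:}\mathcal C.A$, the right-hand sides of the constraints are positive. Each sequent carries a set of constraints. A side condition $p\sq q$ now means that $p\le q$ holds for all natural numbers satisfying this set. The left $\exists$ rule and the right $\forall$ rule add $\mathcal C$ to the constraints of their premise. The other two quantifier rules substitute polynomials which satisfy $\mathcal C$. Under $\oc{i<p}$, promotion and subtyping may assume $i<p$.\footnote{Dereliction is printed in~\cite{qbal} with the index $1$. The other rules number copies from $0$, so we read it with the index $0$.}

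Erasure deletes these quantifiers and their rules. Typability is defined as above, with no constraint on the conclusion. Every $BLL$ derivation is a $QBAL$ derivation.

\subsection{A bound on numerals}\label{real}

We will need to bound the value of a numeral under an arbitrary decoration of $\N$, so we do not rely on the soundness theorems for standard data types.

\begin{definition}
A \emph{predicate} is a set of pairs $(t,w)$, with $t$ a possibly open term and $w\in\mathbb N$, which is closed under increasing $w$. A \emph{valuation} $\rho$ maps resource variables to $\mathbb N$, and atoms of arity $k$ to monotone maps from $\mathbb N^k$ to predicates. We set:
\begin{align*}
\sem{\alpha(\vec p)}_\rho&=\rho(\alpha)(\rho(\vec p)),\qquad
\sem{\forall\alpha.A}_\rho=\textstyle\bigcap_\Phi\sem A_{\rho[\alpha\mapsto\Phi]},\\
\sem{A\lol B}_\rho&=\{(t,w)\mid (t\,u,w+w')\in\sem B_\rho\text{ for all }(u,w')\in\sem A_\rho\},\\
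\sem{A\otimes B}_\rho&=\{(\langle t,u\rangle,w+w')\mid(t,w)\in\sem A_\rho,\ (u,w')\in\sem B_\rho\},\\
\sem{\oc{i<p}A}_\rho&=\{(t,w)\mid w\ge\textstyle\sum_{n<\rho(p)}w_n\text{ with }(t,w_n)\in\sem A_{\rho[i\mapsto n]}\}.
\end{align*}
The quantifiers of $QBAL$ are interpreted by the intersection and the union over the values of $\vec x$ which satisfy $\mathcal C$.
\end{definition}

\begin{lemma}\label{adequacy}
Consider a derivation of $A_1,\dots,A_n\vdash B$ with term $t$, in $BLL$ or $QBAL$, and a valuation $\rho$ satisfying its constraints. If $(t_k,w_k)\in\sem{A_k}_\rho$ for all $k$, then $(t[t_1,\dots,t_n],\sum_kw_k)\in\sem B_\rho$.
\end{lemma}
\begin{proof}
By induction on formulae, subtyping implies inclusion, increasing formulae define monotone maps, and the interpretation commutes with both kinds of substitution. We then proceed by induction on the derivation. These three facts handle the axiom and the quantifiers. The cut and the multiplicative rules follow from the definitions, and weakening from closure under increasing $w$.

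A member of $\sem{\oc{i<r}A}_\rho$ comes with weights $w_0,\dots,w_{\rho(r)-1}$. Dereliction keeps $w_0$. Contraction takes two consecutive blocks of this list, and digging takes $\rho(p)$ consecutive blocks. For promotion, we apply the induction hypothesis to $\rho[i\mapsto n]$ for each $n<\rho(p)$ and add the weights.
\end{proof}

\begin{lemma}\label{bound}
Let $B$ be a formula of $BLL$ with erasure $\N$, and let $r$ be the bound of its exponential. If $(\underline n,0)\in\sem B_\rho$ then $n\le\rho(r)$.
\end{lemma}
\begin{proof}
Let $f,z$ be term variables. We interpret the quantified atom by the constant map with value $O=\{(f^mz,w)\mid m\le w\}$. Then $(z,0)\in O$ and $(f,1)\in O\lol O$, so $(f,\rho(r))$ belongs to the interpretation of the exponential. Hence $(f^nz,\rho(r))\in O$.
\end{proof}

\begin{coro}\label{poly}
If a closed term has the type $\N_{x_1}\lol\cdots\lol\N_{x_k}\lol\N_p$ in $BLL$ or $QBAL$, the function it computes is bounded by $p$.
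\end{coro}
\begin{proof}
By definition, $(\underline n,0)\in\sem{\N_n}_\rho$. We apply Lemmas~\ref{adequacy} and~\ref{bound}.
\end{proof}

\section{Arithmetic inside $BLL$}\label{arith}

\subsection{Motivations and conventions}

We want a formula which describes exactly the configurations reached by a halting machine. The type $\N_p$ is too weak for this. It gives only an upper bound, it allows iteration only on increasing formulae, and the iterated function does not learn that $i<p$. We will repair these defects without adding any rule.

Every construction of this section is \emph{uniform}: its erasure is computable from the erasures of the formulae and derivations it is applied to, and does not depend on any polynomial. The erased construction makes sense in $LL$ whether or not the side conditions on polynomials hold. To keep uniformity, whenever we use $A\sq B$ to pass from $A$ to $B$, we insert a cut with an axiom, even if $A=B$.

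\subsection{Definition of inequalities and bounded quantifiers}

\begin{definition}
We set $[p\le q]=\forall\alpha.\,\alpha(p)\lol\alpha(q)$, $\ [p=q]=[p\le q]\otimes[q\le p]$ and $\one=[0\le0]$.
\end{definition}

All inequalities have the same erasure. If $p'\sq p$ and $q\sq q'$, then $[p\le q]\sq[p'\le q']$.

\begin{lemma}\label{leibniz}
The following are uniformly derivable.
\begin{enumerate}
\item \emph{Reflexivity:} $\vdash[p\le q]$, if $p\sq q$.
\item \emph{Rewriting:} $[p\le q],B(p)\vdash B(q)$, if $B(y)$ is increasing in $y$.
\item Weakening and contraction of hypotheses $[p\le q]$.
\item \emph{Transport:} $[p=q],A(p)\vdash A(q)$, for every formula $A(y)$.
\end{enumerate}
When the term $I$ is given for each inequality, the inequalities produced are $I$, and rewriting and transport return their last argument unchanged.
\end{lemma}
\begin{proof}
Reflexivity comes from the axiom $\alpha(p)\vdash\alpha(q)$. For rewriting, we instantiate $\alpha$ by $B$. Weakening is rewriting in a formula without $y$. For contraction, we take $B(y)=[p\le y]\otimes[p\le y]$ and prove $B(p)$ by reflexivity.

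For transport, write $A(y)=B(y,y)$, the first argument standing for the occurrences of $y$ in positive polynomials and the second for the others. The formula $B(y,p)$ is increasing in $y$, so $[p\le q]$ turns $B(p,p)$ into $B(q,p)$. The formula $B(q,y)\lol B(q,q)$ is also increasing in $y$. At $y=q$ it is proved by the identity, so $[q\le p]$ gives $B(q,p)\lol B(q,q)$.

In every case, the term of a rewriting applies the inequality to the other argument. This gives the last claim.
\end{proof}

For any polynomial $h(y)$, rewriting in $[r\le h(y)]$ gives
\begin{equation}\label{chain}
[r\le h(p)],\ [p\le q]\ \vdash\ [r\le h(q)].
\end{equation}
In particular, by reflexivity, $[p\le q]\vdash[p+1\le q+1]$.

\begin{definition}
With $\beta$ a fresh atom of arity $0$, $i$ a fresh variable, and $c$ not in $p$, we set
\begin{align*}
A_1\oplus\cdots\oplus A_n&=\forall\beta.\ \oc{i<1}(A_1\lol\beta)\lol\cdots\lol\oc{i<1}(A_n\lol\beta)\lol\beta,\\
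\exists c\le p.\,A(c)&=\forall\beta.\ \oc{c<p+1}\big([c\le p]\lol A(c)\lol\beta\big)\lol\beta .
\end{align*}
\end{definition}

Both connectives preserve the polarities inside their components, and both occurrences of $p$ are positive. So, for fresh $y$, the formula $\exists c\le y.\,A(c)$ is increasing in $y$, \emph{whatever the polarities of $c$ in $A$}.

\begin{lemma}\label{exists}
The following are uniformly derivable.
\begin{enumerate}
\item $A_k\vdash\bigoplus_lA_l$. From $\Gamma,A_l\vdash C$ for all $l$, the sequent $\Gamma,\bigoplus_lA_l\vdash C$.
\item $[r\le p],A(r)\vdash\exists c\le p.\,A(c)$, for every polynomial $r$.
\item From $\Gamma,[c\le p],A(c)\vdash C$, with $c$ not free in $\Gamma,C$, the sequent $\Gamma,\exists c\le p.\,A(c)\vdash C$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the two elimination rules, we instantiate $\beta$ by the curried formula $\Gamma\lol C$. We curry the premises, promote them with an empty context, and apply the result to $\Gamma$. An injection derelicts one argument and weakens the others.

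For the second item, we first notice that
\begin{equation}\label{select}
\oc{c<r+1}F(c)\vdash F(r).
\end{equation}
Indeed, contraction splits the hypothesis into $\oc{c<r}F(c)$, which we weaken, and $\oc{c<1}F(r+c)$, which we derelict. Now let
\[
B(y)=\forall\beta.\ \oc{c<y+1}\big([c\le p]\lol A(c)\lol\beta\big)\lol\beta .
\]
We duplicate $[r\le p]$. One copy, together with $A(r)$ and~\eqref{select}, proves $B(r)$. The other rewrites $B(r)$ into $B(p)$.
\end{proof}

The introductions build the terms $\tm{in}_k(t)=\lambda u_1\dots u_n.u_k\,t$ and $\tm{pack}(t)=\lambda u.u\,I\,t$, and the eliminations pass $t$ to the relevant premise. The witness $r$ leaves no trace in the proof-net.

\subsection{Exact numerals}

To record the exact value of a numeral, we count both the iterations which remain and those already done.

\begin{definition}
We set $\E_p=\forall\alpha.\ \oc{i<p}\oc{j<p}\big(\alpha(i+1,j)\lol\alpha(i,j+1)\big)\lol\alpha(p,0)\lol\alpha(0,p)$.
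\end{definition}

\begin{lemma}\label{exact}
The following are uniformly derivable, for arbitrary $A(c)$ and $\Gamma(c)$.
\begin{enumerate}
\item \emph{Zero and successor:} $\vdash\E_0$ and $\E_p\vdash\E_{p+1}$.
\item \emph{Induction:} from $\vdash A(0)$ and $A(c)\vdash A(c+1)$, the sequent $\E_p\vdash A(p)$.
\item \emph{Case analysis:} from $\Gamma(0)\vdash C$ and $\Gamma(d+1),\E_d\vdash C$, with $d$ fresh, the sequent $\Gamma(p),\E_p\vdash C$.
\end{enumerate}
Zero and successor build Church numerals. On $\underline n$, induction applies the step $n$ times to the base. Case analysis runs the first premise on $\underline0$. On $\underline{n+1}$, it runs the second premise with the argument $\underline n$.
\end{lemma}
\begin{proof}
1. Zero is a weakening and an axiom. The successor of $e$ is $\lambda sz.s\,(e\,s\,z)$. Let $S(i,j)=\alpha(i+1,j)\lol\alpha(i,j+1)$. Contraction splits the hypothesis $s:\oc{i<p+1}\oc{j<p+1}S(i,j)$ into
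\[
\oc{i<1}\oc{j<p+1}S(i,j)\quad\text{and}\quad\oc{i<p}\oc{j<p+1}S(i+1,j)\ \sq\ \oc{i<p}\oc{j<p}S(i+1,j).
\]
We instantiate $e$ by $(i,j)\mapsto\alpha(i+1,j)$. Applied to the second part and to $z:\alpha(p+1,0)$, it returns $\alpha(1,p)$. By dereliction and~\eqref{select}, the first part gives $S(0,p)$, which leads to $\alpha(0,p+1)$.

2. We instantiate $\E_p$ by
\[
B(i,j)=\exists c\le j.\ [p\le i+c]\otimes A(c),
\]
which is increasing in $i$ and $j$. The base proves $B(p,0)$ with the witness $0$. To prove $B(i+1,j)\vdash B(i,j+1)$, we open the quantifier and get $[c\le j]$, $[p\le i+1+c]$ and $A(c)$. We deduce $[c+1\le j+1]$ and $A(c+1)$, and close with the witness $c+1$. After currying, this derivation has no hypothesis, so we can promote it twice. The iteration returns $B(0,p)$, which contains $[c\le p]$, $[p\le c]$ and $A(c)$. Transport gives $A(p)$. On terms, each iteration applies the step under $\tm{pack}\langle I,\cdot\rangle$.

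3. We use induction with $A(c)=[c=0]\oplus\exists d\le c.\,([c=d+1]\otimes\E_d)$. The base is the left injection. The step always returns the right injection. From $[c=0]$ it uses the witness $0$ and the numeral zero. From $[d\le c]$, $[c=d+1]$ and $\E_d$ it uses the witness $d+1$ and the successor. The required inequalities follow from reflexivity and~\eqref{chain}. Finally we eliminate $A(p)$, and transport each formula of $\Gamma(p)$ along $[p=0]$ or $[p=d+1]$.
\end{proof}

The usual zero and successor have the types $\vdash\N_0$ and $\N_p\vdash\N_{p+1}$, the second by a contraction which splits off the last copy. Instantiating $\N_p$ by a constant family turns any derivation of $A\vdash A$ into a derivation of $\N_p,A\vdash A$. We call this \emph{plain iteration}.

\begin{lemma}\label{ops}
Hypotheses $\E_p$ and $\N_p$ can be discarded and duplicated. The conversions $\E_p\vdash\N_p$ and $\N_p\vdash\exists c\le p.\,\E_c$, the addition $\E_p,\E_q\vdash\E_{p+q}$, the multiplication $\E_p,\E_q\vdash\E_{pq}$ and the squaring $\N_p\vdash\N_{p^2}$ are uniformly derivable.
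\end{lemma}
\begin{proof}
To discard, duplicate or convert $\E_p$, we use induction with $\one$, $\E_c\otimes\E_c$ or $\N_c$. For $\N_p$, we instantiate $\alpha(j)$ by $\one$, $\N_j\otimes\N_j$ or $\exists c\le j.\,\E_c$. Addition is an induction with $\E_q\lol\E_{c+q}$. Multiplication is an induction with $\E_q\lol\E_{cq}$: the base discards its argument, and the step duplicates it and adds one copy to the previous result. For squaring, we convert to $\E_c$, compute $\E_{c^2}$, convert to $\N_{c^2}$ and rewrite with $[c\le p]$.
\end{proof}

\subsection{Completeness on finite domains}

The inequality $\binom x2\le x$ is true when $x+z=3$, although $\binom x2\not\sq x$. It could be proved by enumerating the cases, but the proof-net would then grow with the constant $3$. The next lemma moves the enumeration into the polynomials. It is the central step of the paper.

\begin{lemma}\label{finite}
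Let $K\in\mathbb N$, let $W$ be a polynomial in $\vec x=(x_1,\dots,x_k)$ such that $x_1+\cdots+x_k\sq W$, and let $S=\{m\in\mathbb N^k\mid W(m)=K\}$.
\begin{enumerate}
\item Every function $S\to\mathbb N$ is the restriction of a polynomial.
\item Let $p,q,r$ be polynomials in $\vec x$ such that $p(m)\le q(m)$ for every $m\in S$ with $r(m)=0$. Then
\[
[W=K],\ [r\le0]\ \vdash\ [p\le q]
\]
has a derivation whose erasure is independent of $k,K,W,p,q,r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We order $\mathbb N^k$ componentwise. If $m'<m$ then $W(m')<W(m)$, so $S$ is a finite antichain. For $\varphi:S\to\mathbb N$, the polynomial $\widehat\varphi=\sum_{m\in S}\varphi(m)\binom{\vec x}{m}$ therefore agrees with $\varphi$ on $S$. This proves the first item.

Write $f_m$ for the coefficient of $\binom{\vec x}{m}$ in a polynomial $f$. We have $f(m)=\sum_{m'\le m}f_{m'}\binom{m}{m'}$, with no negative term. Hence
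\begin{equation}\label{coef}
f_m=f(m)\quad\text{whenever $f$ vanishes at every $m'<m$.}
\end{equation}
For any polynomial $g$, the product $g\binom WK$ vanishes where $W<K$ and agrees with $g$ on $S$. By~\eqref{coef},
\[
g\binom WK=\widehat g+e^g,
\]
where $e^g$ is a polynomial containing only monomials $\binom{\vec x}{m}$ with $W(m)>K$.

For such an $m$, the polynomial $\binom{W}{W(m)}$ has value $1$ at $m$ and vanishes below $m$. By~\eqref{coef} again, $\binom{\vec x}{m}\sq\binom{W}{W(m)}$. So the polynomial $h(y)=\sum_me^p_m\binom{y}{W(m)}$ satisfies $e^p\sq h(W)$ and $h(K)=0$.

Let $q'=q+pr$. By hypothesis $p\le q'$ on the whole of $S$, so $\widehat p\sq\widehat{q'}$. We start from $[p\le p]$ and change the right-hand side as follows. Each arrow is an instance of~\eqref{chain}, using a copy of the hypothesis written above it.
\begin{align*}
p=p\binom KK&\xrightarrow{K\le W}p\binom WK\ \sq\ \widehat p+h(W)\xrightarrow{W\le K}\widehat p\\
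&\ \sq\ q'\binom WK\xrightarrow{W\le K}q+pr\xrightarrow{r\le0}q .
\end{align*}
There are always four rewritings and two axioms between them, in the same order. So the erasure is fixed.
\end{proof}

\section{Undecidability of $BLL$}

\subsection{Encoding of counter machines}

A \emph{two-counter machine} $M$ has finitely many states. Each state either halts, or increments a counter and jumps, or tests a counter, decrements it if it is positive, and jumps according to the test. It starts in a state $q_0$ with both counters at $0$. The halting problem for these machines is $\Sigma^0_1$-complete~\cite{minsky}.

We add a \emph{clock}, which starts at $1$ and is incremented by every non-halting instruction. A \emph{configuration} is thus a tuple $(q;n_0,n_1,n_2)$, where $n_0$ is the clock. A halting configuration is its own successor. We represent a configuration by the term
\[
\tm{in}_q\big(\tm{pack}^4\langle\langle I,I\rangle,I,\underline{n_0},\underline{n_1},\underline{n_2}\rangle\big).
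\]

\begin{lemma}\label{machine}
From $M$ one can compute four $LL$ derivations: $\tm{init}$ is the initial configuration, $\tm{step}$ maps a configuration to its successor, $\tm{read}$ pairs a configuration with a copy of its clock, and $\tm{drop}$ discards a configuration. If $M$ halts, there are a constant $K$ and a closed formula $\Conf$ such that they have decorations
\[
\vdash\Conf,\qquad\Conf\vdash\Conf,\qquad\Conf\vdash\N_K\otimes\Conf,\qquad\Conf\vdash\one .
\]
\end{lemma}
\begin{proof}
Let us first suppose that $M$ halts. The set $R$ of reachable configurations is finite. Let $K$ be the maximum of $n_0+n_1+n_2$ on $R$. By Lemma~\ref{finite}, for each state $q$ there is a polynomial $r_q(c_0,c_1,c_2,z)$ which, on the set $c_0+c_1+c_2+z=K$, vanishes exactly when $(q;c_0,c_1,c_2)\in R$. We write $|\vec c\,|$ for $c_0+c_1+c_2$ and set
\[
\Conf=\bigoplus_q\ \exists c_0,c_1,c_2,z\le K.\ \ [\,|\vec c\,|+z=K]\otimes[r_q(\vec c,z)\le0]\otimes\E_{c_0}\otimes\E_{c_1}\otimes\E_{c_2}.
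\]

For $\tm{init}$ we use the witnesses $1,0,0,K-1$. All the inequalities needed are true inequalities between constants, so reflexivity proves them. For $\tm{drop}$ we open $\Conf$ and discard its components. For $\tm{read}$ we open $\Conf$ and duplicate $\E_{c_0}$ and $[c_0\le K]$. We convert one numeral to $\N_{c_0}$, rewrite it into $\N_K$, and close $\Conf$ with the same witnesses.

For $\tm{step}$ we open $\Conf$ and discard the four bounds. If the state $q$ tests a counter, we apply case analysis to that counter. Using zero and successor, we then build the new numerals. In every branch we reach hypotheses
\[
[\,|\vec u|+z=K],\quad[r_q(\vec u,z)\le0],\quad\E_{v_0},\ \E_{v_1},\ \E_{v_2},
\]
where $\vec u$ and $\vec v$ are the following polynomials in variables $\vec x$. The instructions on the second counter are symmetric.
\[
\begin{array}{l|ccc}
&\vec x&\vec u&\vec v\\\hline
\text{halt}&c_0,c_1,c_2,z&(c_0,c_1,c_2)&(c_0,c_1,c_2)\\
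\text{increment}&c_0,c_1,c_2,z&(c_0,c_1,c_2)&(c_0+1,c_1+1,c_2)\\
\text{test, zero}&c_0,c_2,z&(c_0,0,c_2)&(c_0+1,0,c_2)\\
\text{test, positive}&c_0,d,c_2,z&(c_0,d+1,c_2)&(c_0+1,d,c_2)
\end{array}
\]
In each row, $W=|\vec u|+z$ satisfies the hypothesis of Lemma~\ref{finite}. Let $S$ be the set where $W=K$, let $q'$ be the next state, and let $z'$ be a polynomial in $\vec x$ equal to $\max(0,K-|\vec v|)$ on $S$.

Consider a point of $S$ at which $r_q(\vec u,z)=0$. At this point $(q;\vec u)\in R$, so its successor $(q';\vec v)$ is in $R$ too. Therefore the following hold at this point:
\[
v_0,v_1,v_2,z'\le K,\qquad|\vec v|+z'\le K,\qquad K\le|\vec v|+z',\qquad r_{q'}(\vec v,z')\le0 .
\]
Seven applications of Lemma~\ref{finite}, to copies of the first two hypotheses, derive these seven inequalities. We close the quantifiers with the witnesses $\vec v,z'$ and inject into the summand $q'$.

The run of $M$ was used only to choose polynomials. By uniformity, the erasures of the four derivations are computed from the instructions of $M$ alone. They are $LL$ derivations for every $M$, halting or not. Their behaviour follows from that of the constructions of Section~\ref{arith}, which concerns terms only.
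\end{proof}

For a derivation $f$ from configurations to configurations, let $f^\sharp$ be the derivation which reads the clock $n$ and then applies $f$ to the configuration $n$ times, by plain iteration. If $f$ has a decoration $\Conf\vdash\Conf$, so has $f^\sharp$.

\begin{definition}
The program $G_M$ takes a numeral $n$, applies $\tm{step}^{\sharp\sharp}$ to $\tm{init}$ $n$ times by plain iteration, reads the clock, drops the configuration and returns the clock.
\end{definition}

\subsection{Forcing an invariant by contraction}

Typability of $G_M$ refers to the standard input type $\N_x$. Membership in $BLL$ prescribes no type at all, and a decoration might describe just a few steps of the machine. We now build a proof-net which runs only three steps, but whose decorations all contain an invariant of the entire run. It relies on the monotonicity of polynomials in the index of a box.

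\begin{lemma}\label{zigzag}
Let $X(i)$ and $Y(i)$ be formulae, and $j_1,j_2,j_3$ polynomials, such that $Y(j_1)\sq X(j_2)$ and $Y(j_2)\sq X(j_3)$. If $j_2\sq j_1,j_3$, or if $j_1,j_3\sq j_2$, then $Y(j_2)\sq X(j_2)$.
\end{lemma}
\begin{proof}
The formulae $X$ and $Y$ differ only by their polynomials. Let $a(i)$ and $b(i)$ be corresponding polynomials of $X(i)$ and $Y(i)$. Each chain below uses one hypothesis and the monotonicity of composition.
\[
\begin{array}{l|cc}
&\text{positive position}&\text{negative position}\\\hline
j_2\sq j_1,j_3&b(j_2)\sq b(j_1)\sq a(j_2)&a(j_2)\sq a(j_3)\sq b(j_2)\\
j_1,j_3\sq j_2&b(j_2)\sq a(j_3)\sq a(j_2)&a(j_2)\sq b(j_1)\sq b(j_2)
\end{array}
\]
These are the conditions for $Y(j_2)\sq X(j_2)$.
\end{proof}

Let $\St$ be the erasure of $\N_K\otimes\Conf$, and let $F=\St\lol\St$. Let $\tm{start}:\St$ be $\tm{read}$ applied to $\tm{init}$. Let $\tm{next}:F$ discard the numeral, then apply $\tm{step}$ and $\tm{read}$.

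\begin{definition}
The proof-net $H_M$ is built as follows. Four axioms and three left $\lol$ rules give
\[
s:\St,\ f_1:F,\ f_2:F,\ f_3:F\ \vdash\ f_3(f_2(f_1\,s)):\St .
\]
We derelict the four hypotheses. We contract $f_1$ with $f_3$, and then the result with $f_2$. We cut the two remaining hypotheses with boxes containing $\tm{start}$ and $\tm{next}$. Finally, we cut the conclusion with a derivation which discards both components of $\St$.
\end{definition}

The order of the contractions prevents the second call from receiving the middle index.

\begin{lemma}\label{converse}
If $H_M$ belongs to $BLL$, then $M$ halts.
\end{lemma}
\begin{proof}
Consider a decoration of $H_M$, and let $\oc{i<r}(X(i)\lol Y(i))$ label the box of $\tm{next}$. By the rules of contraction and dereliction, $f_k$ is labelled by $X(j_k)\lol Y(j_k)$ for some polynomial $j_k$. If $f_2$ is the first premise of the last contraction, then $j_2=0$, so $j_2\sq j_1,j_3$. Otherwise $j_2$ is the bound $p$ of the first premise. In this case $\{j_1,j_3\}=\{0,p'\}$ with $p'\sq p$, by the side condition of the other contraction, so $j_1,j_3\sq j_2$.

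The axioms between the calls give $Y(j_1)\sq X(j_2)$ and $Y(j_2)\sq X(j_3)$. By Lemma~\ref{zigzag}, $Y(j_2)\sq X(j_2)$.

Fix any valuation $\rho$. We apply Lemma~\ref{adequacy} to the contents of the two boxes. Together with the first axiom, this gives $(\tm{start},0)\in\sem{X(j_1)}_\rho$. It also gives $(\tm{next},0)\in\sem{X(j_k)\lol Y(j_k)}_\rho$ for each $k$. Hence
\[
(\tm{next}^n\,\tm{start},0)\in\sem{X(j_2)}_\rho\qquad\text{for all }n\ge1,
\]
using $Y(j_1)\sq X(j_2)$ for $n=1$ and $Y(j_2)\sq X(j_2)$ for the induction step.

The formula $X(j_2)$ has the shape $B\otimes B'$, where $B$ erases to $\N$. The first component of $\tm{next}^n\,\tm{start}$ is the clock after $n$ steps. By Lemma~\ref{bound} it is bounded independently of $n$, so $M$ halts.
\end{proof}

\subsection{No effective criterion contains $BLL$}

We set $\mathrm{tow}(0)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$.

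\begin{theorem}\label{main}
The proof-nets $G_M$ and $H_M$ are computable from $M$. They have no digging and no auxiliary door.
\begin{enumerate}
\item If $M$ halts, $G_M$ has a $BLL$ decoration of conclusion $\N_x\lol\N_K$ for a constant $K$, and $H_M$ has one of conclusion $\one$.
\item If $M$ does not halt, $G_M$ computes a function which is at least $\mathrm{tow}$, and $H_M$ has no $BLL$ decoration.
\end{enumerate}
\end{theorem}
\begin{proof}
Computability comes from Lemma~\ref{machine}. We never used digging, and all our promotions have an empty context.

If $M$ halts, we decorate $G_M$ by Lemma~\ref{machine} and plain iteration on $\Conf$. In $H_M$ we label every displayed occurrence of $\St$ by $\N_K\otimes\Conf$. We give the bound $1$ to the derelictions, and the bounds $2$ and $3$ to the contractions.

If $M$ does not halt, consider a reachable configuration with clock $n$. After $\tm{step}$, $\tm{step}^\sharp$ and $\tm{step}^{\sharp\sharp}$, the clock is respectively $n+1$, $2n$ and $2^nn$. The clock starts at $1$, so $G_M(n)\ge\mathrm{tow}(n)$. The claim on $H_M$ is Lemma~\ref{converse}.
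\end{proof}

\begin{coro}
The following problems are $\Sigma^0_1$-complete: whether a proof-net belongs to $BLL$; whether it has a decoration with a given conclusion; whether a program is typable in $BLL$; whether a pure $\lambda$-term has the type $\N_x\lol\N_p$ in $BLL$ for some $p$.
\end{coro}
\begin{proof}
Derivations are finite and their side conditions are decidable, so the four problems are in $\Sigma^0_1$. The first two are hard by Theorem~\ref{main} applied to $H_M$. For the last two we use $G_M$ and its term, together with Corollary~\ref{poly}.
\end{proof}

\begin{coro}\label{criteria}
Let $\mathcal S$ be a set of programs of conclusion $\N\lol\N$ which contains all those typable in $BLL$. Suppose that every member of $\mathcal S$ computes a function bounded by an elementary function. Then $\mathcal S$ is $\Sigma^0_1$-hard. In particular, it is neither decidable nor co-recursively enumerable.
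\end{coro}
\begin{proof}
No elementary function bounds $\mathrm{tow}$. So $G_M\in\mathcal S$ if and only if $M$ halts.
\end{proof}

The hypothesis concerns only the size of the output. It follows from an elementary bound on cut-elimination or on $\beta$-reduction, under any strategy. The same statement holds for inputs which are binary words, since we can precompose $G_M$ with the length function.

Now consider any criterion of the form ``for every $n$, the application of $G$ to $\underline n$ passes a decidable test''. The set it defines is co-recursively enumerable. So, if it is sound for elementary time, it rejects some program of $BLL$. Stratification, dependence control and nesting~\cite{perrinel} are used in this way, the test being the acyclicity of relations computed from the paths of the proof-net. No sound and decidable relaxation of these tests can cover $BLL$.

\section{Degrees and quantified bounded affine logic}\label{beyond}

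\subsection{The degree has no computable bound}

In $LLL$, $SLL$ and $SDNLL$, the degree of the polynomial bound is at most a computable function of the size of the proof-net. In $BLL$, a single proof-net can have decorations of every degree.

\begin{lemma}\label{power}
There is an $LL$ derivation $\tm{pow}$ which computes $(k,n)\mapsto n^{2^k}$ and which has, for every constant $K$, a $BLL$ decoration $\N_K,\N_x\vdash\N_p$ for some polynomial $p$.
\end{lemma}
\begin{proof}
Given polynomials $h_0,\dots,h_K$ in $x$, we write
\[
g(c)=\sum_{l\le K}\binom cl h_l\qquad\text{and}\qquad g(c)^2=\sum_l\binom cl s_l .
\]
The product $\binom ca\binom cb$ vanishes for $c<\max(a,b)$, so it contains only monomials $\binom cl$ with $l\ge\max(a,b)$. Thus $s_l$ depends only on the $h_a$ with $a\le l$. We can therefore define $h_0=x$, and $h_{l+1}=s_l$ for $l<K$. Let $e(y)=\sum_{l\ge K}\binom{y}{l+1}s_l$. Since $\binom cl\sq\binom{c+1}{l+1}$, we have
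\[
g(c)^2\sq g(c+1)+e(c+1)\qquad\text{and}\qquad e(K)=0 .
\]

We convert $\N_K$ into $[c\le K]$ and $\E_c$, and use induction with
\[
A(c)=[c\le K]\lol\N_x\lol\N_{g(c)} .
\]
The base discards the inequality, as $g(0)=x$. The step duplicates $[c+1\le K]$. One copy serves as $[c\le K]$, which gives $\N_{g(c)}$. Squaring then gives $\N_{g(c+1)+e(c+1)}$, and the other copy rewrites $e(c+1)$ into $e(K)=0$. At the end we rewrite $\N_{g(c)}$ into $\N_{g(K)}$. By uniformity, the erasure does not depend on $K$.
\end{proof}

\begin{coro}
No computable function of the size of a program typable in $BLL$ bounds the degree of growth of the function it computes.
\end{coro}
\begin{proof}
The program $n\mapsto\tm{pow}(G_M(n),n)$ is computable from $M$. If $M$ halts after $T$ steps, this program is typable and equals $n^{2^{T+1}}$ for $n\ge T$. A computable bound on the degree would bound $T$ and so decide halting.
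\end{proof}

Consequently, the size of the smallest $SDNLL$ program for a function has no computable bound in terms of the size of a $BLL$ program for it, sizes being counted without labels.

\subsection{Typability in $QBAL$ is $\Sigma^0_2$-complete}

\begin{lemma}\label{test}
In $BLL$ there is a uniform derivation of $\E_p,\E_q\vdash[p=q]\oplus\one$ which returns the left injection exactly when the two numerals are equal.
\end{lemma}
\begin{proof}
Let $D(c)=\exists d\le q.\,([c+d=q]\otimes\E_d)$. We use induction on $\E_p$ with $\E_q\lol(D(c)\oplus\one)$. The base returns $D(0)$ with the witness $q$. The step keeps a right injection, and on $D(c)$ it applies case analysis to $\E_d$. For zero, it discards everything and returns the right injection. For $d'+1$, it has $[d'+1\le q]\sq[d'\le q]$ and $[c+1+d'=q]$, and returns $D(c+1)$.

We thus obtain the difference of the numerals when it is non-negative. A last case analysis on this difference returns $[p=q]$ if it is zero. All other cases return the right injection.
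\end{proof}

\begin{theorem}
Typability of programs in $QBAL$ is $\Sigma^0_2$-complete. Moreover, every set of programs which contains those typable in $QBAL$, and whose members compute polynomially bounded functions, is $\Sigma^0_2$-hard.
\end{theorem}
\begin{proof}
A derivation, together with bounds for its quantifiers, is a finite object with finitely many $\Pi^0_1$ side conditions. So typability is in $\Sigma^0_2$.

Let $U_e$ be the $e$-th recursively enumerable set. The set of $e$ such that $U_e$ is finite is $\Sigma^0_2$-complete~\cite{soare}. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{mat}, we can compute from $e$ two polynomials $P,Q\in\mathbb N[c,\vec y\,]$ such that $c\in U_e$ if and only if $P(c,\vec y)=Q(c,\vec y)$ for some tuple $\vec y$ of natural numbers. We build a program $J_e$ which computes
\[
(n,c,\vec y)\ \mapsto\ \begin{cases}n^{2^c}&\text{if }P(c,\vec y)=Q(c,\vec y),\\ n&\text{otherwise.}\end{cases}
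\]
If $U_e$ is infinite, fixing $c$ and $\vec y$ gives functions of $n$ of arbitrarily large degree. Then $J_e$ is not polynomially bounded and, by Corollary~\ref{poly}, not typable. It remains to build $J_e$ so that it is typable when $U_e\subseteq\{0,\dots,K\}$.

Under this assumption, we first derive $[P=Q]\vdash[c\le K]$ in $QBAL$. With $w$ fresh, the formula $B(y)=\exists w{:}\{w\le0,\ P\le y\}.\one$ is increasing in $y$, and $B(P)$ is provable. Rewriting with $[P\le Q]$ gives $B(Q)$. Symmetrically, we get the same formula with $P$ and $Q$ exchanged. Two left $\exists$ rules put $P\le Q$ and $Q\le P$ among the constraints of the sequent. These entail $c\le K$, so the axiom $\alpha(c)\vdash\alpha(K)$ proves $[c\le K]$. We discard the two hypotheses $\one$ by Lemma~\ref{leibniz}. The erasure is a fixed $LL$ derivation.

The program $J_e$ converts all its arguments but the first into exact numerals $\E_c$ and $\E_{y_i}$. By Lemma~\ref{ops} it computes $\N_c$, $\E_P$ and $\E_Q$, and then it applies Lemma~\ref{test}. In the left branch, it derives $[c\le K]$ and rewrites $\N_c$ into $\N_K$. In the right branch, it discards its hypotheses and returns zero, using $\N_0\sq\N_K$. Finally it applies $\tm{pow}$ to this numeral and to the first argument. The erasure does not depend on $K$, so it is defined for every $e$ and computable from $e$.
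\end{proof}

In particular, $QBAL$ types strictly more programs than $BLL$. Moreover, no total computable transformation of programs can both preserve the function computed and send the programs typable in $QBAL$ to programs typable in $BLL$. Such a transformation would make the finiteness of $U_e$ a $\Sigma^0_1$ property.

\section{Conclusion and further work}

Membership in $BLL$ is undecidable, and the search for larger decidable subsystems of linear logic cannot end with a sound system containing it. The reason is that $BLL$ is more expressive than its rules suggest. Second-order quantification over monotone families is enough to define constraints and bounded existential quantifiers, and binomial coefficients are enough to tabulate any finite invariant. A decidable system inspired by $BLL$ must give up some of the programs which these features allow.

Several questions are not settled by our proofs.
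\begin{itemize}
\item Our decorations have a degree which grows with the running time of the machine. We do not know whether the existence of a decoration of fixed degree is decidable.
\item We use impredicative instantiation and atoms of arity two. We have not treated the quantifier-free fragment, or the fragment with unary atoms.
\item For $QBAL$ we have classified typability at the standard types. Lemma~\ref{converse} does not extend directly to bare membership in $QBAL$, because a decoration may insert quantifiers.
\item Bounded quantifiers were added to $BLL$ in order to embed other characterizations of polynomial time, such as Hofmann's $LFPL$~\cite{qbal}. Section~\ref{arith} suggests trying to carry out these embeddings in $BLL$ itself.
\end{itemize}

\section{Bibliography}
\renewcommand{\bibsection}{}
\end{document}
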